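\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Ab}{\mathbf A}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Bc}{\mathcal B}
\newcommand{\ms}{\mathsf m}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\dO}{\partial\Omega}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Exact decay of superconductivity]{The exact rate of decay of superconductivity\\ in a variable magnetic field}
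\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast the Ginzburg-Landau order parameter decays where a variable applied field destroys superconductivity. Along the boundary we compute the exact exponent, pointwise, for all minimizers and all stable solutions. When the field strength is proportional to the Ginzburg-Landau parameter $\kappa$, this holds for every continuous field and all but countably many proportionality constants. It also holds for strengths between $\kappa$ and $\kappa^2$ if the field vanishes transversally on the boundary. In the interior the decay is faster than exponential, and we find the optimal bound, including its constant, for each modulus of continuity of the field. These results sharpen a theorem of Helffer and Kachmar.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The functional}
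Let $\Omega\subset\R^2$ be a bounded simply connected domain with $C^\infty$ boundary and inward unit normal $\nu$. Given $\kappa,H>0$ and a real function $B_0$, the Ginzburg-Landau energy of $(\psi,\Ab)\in H^1(\Omega;\C)\times H^1(\Omega;\R^2)$ is
\[
\mathcal E(\psi,\Ab)=\int_\Omega\Big(|\nabla_{\kappa H\Ab}\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4+(\kappa H)^2|\curl\Ab-B_0|^2\Big)dx\,,
\]
where $\nabla_a=\nabla-ia$. Its critical points are the weak solutions of
\begin{equation}\label{eq:GL}
\left\{\begin{aligned}
-\nabla_{\kappa H\Ab}^2\psi&=\kappa^2(1-|\psi|^2)\psi&&\text{in }\Omega\,,\\
-\nabla^\perp(\curl\Ab-B_0)&=(\kappa H)^{-1}\IM(\overline\psi\,\nabla_{\kappa H\Ab}\psi)&&\text{in }\Omega\,,\\
\nu\cdot\nabla_{\kappa H\Ab}\psi&=0\,,\quad\curl\Ab=B_0&&\text{on }\dO\,.
\end{aligned}\right.
\end{equation}
We call a solution \emph{stable} if the second variation of $\mathcal E(\cdot,\Ab)$ at $\psi$ is non-negative. Global and local minimizers are stable.

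\subsection{Earlier decay estimates}
Let $h(\xi)$ be the Neumann realization of $-\partial_\tau^2+(\tau+\xi)^2$ in $L^2(\R_+)$. The minimum over $\xi\in\R$ of its first eigenvalue is the de\,Gennes constant $\Theta_0\in(\frac12,1)$. It is attained only at $\xi_0=-\sqrt{\Theta_0}$ (see \cite[Sec.~3.2]{FH}).

Suppose that $H=b\kappa$. For $B_0=1$ and $b>1$, Pan \cite{Pa} proved that $\psi$ decays exponentially away from $\dO$; see also \cite{BF,FH}. For a H\"older continuous field, which may vanish, Helffer and Kachmar \cite[Thm.~1.3]{HK} proved that
\begin{equation}\label{eq:HK}
\|\psi\|_{H^1(O)}\le Ce^{-\alpha_0\kappa}\quad\text{for some }\alpha_0>0\,,
\end{equation}
provided that $b|B_0|>1$ on $\overline O$ and $\Theta_0b|B_0|>1$ on $\overline O\cap\dO$. They had treated the regime $H\gg\kappa$ in \cite{HK0}. Analogues for step fields appear in \cite{AK,As}. These are Agmon type upper bounds, and they leave the true size of $\psi$ undetermined.

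\subsection{Related linear problems}
More is known for linear equations. Bonnaillie-No\"el, H\'erau and Raymond \cite{BHR2} obtained optimal tangential decay for low-lying Neumann eigenfunctions in a constant field, where the curvature governs the decay. In \cite{BHR1} they continued the first eigenvalue of $h(\xi)$ to a complex strip. In the interior, magnetic eigenfunctions have Gaussian decay under analyticity assumptions \cite{Er,GRV}. For Bergman kernels of the $n$-th power of a positive line bundle with a non-analytic metric, Christ \cite{Ch} identified the decay scale $\exp(-c\sqrt{n\log n})$. We know of no earlier determination of the exponent in \eqref{eq:HK}.

\subsection{Main results}
We consider a family $(\psi,\Ab)$ of solutions of \eqref{eq:GL} with $H=H(\kappa)$. All limits are taken as $\kappa\to+\infty$.

\begin{Ass}\label{ass}
One of the following holds.
\begin{itemize}
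\item[(A)] $B_0\in C^0(\Ob)$ and $H/\kappa\to b\in(0,+\infty)$.
\item[(B)] $B_0\in C^1(\Ob)$, the zeros of $B_0|_{\dO}$ are simple, and $\kappa\ll H\ll\kappa^2$.
\end{itemize}
\end{Ass}

Case (A) contains the setting of \cite{HK}. Case (B) extends up to the order $\kappa^2$, at which a non-degenerately vanishing field destroys superconductivity altogether \cite{PK}. We use the following notation.

\begin{itemize}
\item $k=\sqrt{\kappa H}$ and $\ms=|\psi|+k^{-1}|\nabla_{\kappa H\Ab}\psi|$.
\item $\lambda_\kappa(x)=\kappa/(H|B_0(x)|)$ and $\lambda(x)=\lim\lambda_\kappa(x)\in[0,+\infty]$.
\item The superconducting set and the normal set are
\[
S=\{x\in\Ob:\lambda(x)\ge1\}\cup\Sigma\,,\qquad \Nc=\Ob\setminus S\,,\qquad\text{where }\Sigma=\{x\in\dO:\lambda(x)\ge\Theta_0\}\,.
\]
\item $\Sigma^*\subset\Sigma$ is the closure of $\{x\in\dO:\lambda(x)>\Theta_0\}$.
\item $W_\lambda(z)=U(-\lambda/2,\sqrt2z)$ is the parabolic cylinder function \cite[Ch.~12]{NIST} which solves $W''=(z^2-\lambda)W$ and decays as $z\to+\infty$. We set
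\begin{equation}\label{eq:eta}
\eta(\lambda)=\min\{|\IM\xi|:\xi\in\C,\ W_\lambda'(\xi)=0\}\quad(0\le\lambda\le\Theta_0)\,,
\end{equation}
and $\eta=0$ on $(\Theta_0,+\infty]$. By Lemma~\ref{lem:zeros}, $\eta$ is continuous, and positive on $[0,\Theta_0)$.
\item $d_\partial$ is the (degenerate) distance on $\dO$ with length element $\rho\,ds$, where $s$ is the counterclockwise arc-length and
\[
\rho(x)=\sqrt{|B_0(x)|}\;\eta(\lambda(x))\,.
\]
\end{itemize}
With the convention $\inf\emptyset=+\infty$, we define the lower semicontinuous function
\[
I(x)=\begin{cases}0&\text{if }x\in S\,,\\ d_\partial(x,\Sigma)&\text{if }x\in\Nc\cap\dO\,,\\ +\infty&\text{if }x\in\Nc\cap\Omega\,.\end{cases}
\]
If $\Sigma\ne\emptyset$, then $I$ is $C^1$ on each component of $\dO\setminus\Sigma$ except at one point, which we call its \emph{midpoint}.

\begin{thm}\label{thm:main}{\bf[Exact exponential rate]}
Suppose that Assumption~\ref{ass} holds.
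\begin{enumerate}
\item For any family of solutions and any compact set $K\subset\Ob$,
\[
\limsup\ k^{-1}\log\max_K\ms\le-\min_KI\,.
\]
\item If the solutions are stable, $x\in\dO\setminus\Sigma$ and $O$ is a neighborhood of $x$ in $\Ob$, then
\[
\liminf\ k^{-1}\log\sup_O|\psi|\ge-d_\partial(x,\Sigma^*)\,.
\]
\item Suppose that the solutions are stable and $\Sigma=\Sigma^*\neq\emptyset$. Let $K\subset\dO\setminus\Sigma$ be a compact arc containing no midpoint. Then $\psi$ has no zero on $K$ for large $\kappa$, and
\[
-k^{-1}\log|\psi|\longrightarrow I\quad\text{in }C^1(K)\,.
\]
\end{enumerate}
\end{thm}

The equality $\Sigma=\Sigma^*$ always holds in case (B). In case (A) it fails only if $(\Theta_0b)^{-1}$ is a local minimum value of $|B_0|$ on $\dO$. This excludes at most countably many $b$, and for those we only claim the bounds (1) and (2).

\begin{cor}\label{cor}
Suppose that Assumption~\ref{ass} holds and $\Sigma=\Sigma^*$. Let $O$ be relatively open in $\Ob$, with $\overline O\subset\Nc$ and $\overline O\cap\dO=\overline{O\cap\dO}$. Stable solutions, in the gauge $\Div\Ab=0$, $\nu\cdot\Ab=0$, satisfy
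\[
\lim\ k^{-1}\log\|\psi\|_{H^1(O)}=-\inf_{O\cap\dO}d_\partial(\cdot,\Sigma)\,.
\]
\end{cor}

Thus the supremum of the admissible $\alpha_0$ in \eqref{eq:HK} is $\sqrt b\,\inf_{O\cap\dO}d_\partial(\cdot,\Sigma)$. It depends only on the boundary values of $B_0$.

\begin{rem}
The coercivity argument behind the usual Agmon estimates gives $\sqrt{\Theta_0-\lambda}$ in place of $\eta(\lambda)$. This is strictly smaller (Lemma~\ref{lem:zeros}).
\end{rem}

Since $I=+\infty$ in $\Nc\cap\Omega$, the interior decay takes place on another scale. Fix a concave increasing function $\omega$ with $\omega(0_+)=0$ and $|B_0(x)-B_0(x')|\le\omega(|x-x'|)$. Every continuous field has such a modulus, and in case (B) we take $\omega(r)=Cr$. Let $d$ be the distance on $\Ob$ with length element $\sqrt{|B_0|}\,|dx|$, and put
\[
L=\log\frac1{\omega(1/k)}\,,\qquad D(x)=\min\big\{d(x,S),\ d(x,\dO)+d(\dO,S)\big\}\,.
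\]

\begin{thm}\label{thm:int}{\bf[Optimal decay in the interior]}
\begin{enumerate}
\item If Assumption~\ref{ass} holds and $S\ne\emptyset$, any family of solutions satisfies, uniformly on $\Ob$,
\[
\ms(x)\le\exp\Big(-k\sqrt L\,\big(D(x)-o(1)\big)\Big)\,.
\]
\item For every such $\omega$ and every $b\in(0,+\infty)$, there exist a domain $\Omega$, a field $B_0$ with modulus $C\omega$, and $x_*\in\Omega$ with $D(x_*)>0$, such that stable solutions with $H/\kappa\to b$ satisfy
\[
\liminf\ (k\sqrt L)^{-1}\log\sup_O|\psi|\ge-D(x_*)
\]
for every neighborhood $O$ of $x_*$.
\end{enumerate}
\end{thm}

In the setting of \cite{HK}, where $B_0\in C^{0,\alpha}$ and $H=b\kappa$, the bound reads
\[
|\psi(x)|\le\exp\Big(-\kappa\sqrt{\alpha b\log\kappa}\,\big(D(x)-o(1)\big)\Big)\,.
\]
Neither the scale nor the constant can be improved in this class of fields, even for minimizers.

We prove these results by rescaling $\psi$ at a maximum point of $e^\Phi|\psi|$, for suitable weights $\Phi$. Blow-up arguments are classical for \eqref{eq:GL} (see \cite{LP} and \cite[Ch.~11]{FH}), and our use of weights follows the spirit of the viscosity approach to exponential asymptotics \cite{EI}. At a maximum, the tangential slope of $\Phi$ must be the imaginary part of a zero of $W_\lambda'$. Slopes just below $\eta$ then give the upper bound, and slopes just above $\eta$ give the lower bound.

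Section~\ref{sec:pre} contains the compactness tools and Section~\ref{sec:half} studies the limiting problem in the half-plane. Theorem~\ref{thm:main} and Corollary~\ref{cor} are proved in Section~\ref{sec:bnd}, and Theorem~\ref{thm:int} in Section~\ref{sec:int}.

\section{Preliminaries}\label{sec:pre}

Assumption~\ref{ass} is in force from now on. We write $t(x)=\dist(x,\dO)$ and use $(s,t)$ as coordinates near $\dO$. In compactness arguments we pass to subsequences without changing notation.

\subsection{A priori bounds}
Every solution satisfies $|\psi|\le1$ \cite[Prop.~10.3.1]{FH}. Testing the first equation with $\overline\psi$ gives $\|\nabla_{\kappa H\Ab}\psi\|_2\le C\kappa$. The function $\beta=\curl\Ab-B_0$ vanishes on $\dO$, so the second equation gives
\begin{equation}\label{eq:beta}
|\nabla\beta|\le k^{-1}\ms^2\,,\qquad\|\beta\|_4\le C\|\nabla\beta\|_2\le C/H\,.
\end{equation}
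Let $\mu(x)=k\sqrt{|B_0(x)|}$ be the inverse magnetic length, so that $\lambda_\kappa=\kappa^2/\mu^2$. Assumption~\ref{ass} implies that $\varepsilon_\kappa:=(H/\kappa)\,\omega(1/\kappa)\to0$. By concavity of $\omega$, for $r\geq1$,
\begin{equation}\label{eq:slow}
\Big|\frac{B_0(x')}{B_0(x)}-1\Big|\le2r\varepsilon_\kappa\quad\text{if }\lambda_\kappa(x)\le2\text{ and }|x'-x|\le r/\kappa\,.
\end{equation}

\subsection{Local gauge and compactness}
The \emph{magnetic coordinates} at a point $x$ are positively oriented orthogonal coordinates $y=(\sigma,\tau)$ with origin $x$ and unit of length $1/\mu(x)$. If $x\in\dO$, the $\tau$-axis points along $\nu$. When using them we may assume $B_0(x)>0$, since \eqref{eq:GL} is invariant under $(\psi,\Ab,B_0)\mapsto(\overline\psi,-\Ab,-B_0)$. We put
\[
\Ab_0=(-\tau,0)\,,\qquad\Lc=-\nabla_{\Ab_0}^2=-(\partial_\sigma+i\tau)^2-\partial_\tau^2\,.
\]
The spectrum of $\Lc$ starts at $\Theta=1$ in the plane, and at $\Theta=\Theta_0$ in the half-plane $\{\tau>0\}$ with the Neumann condition \cite{FH}.

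\begin{lem}\label{lem:comp}\leavevmode
\begin{enumerate}
\item For large $\kappa$ and all $x\in\Ob$,
\begin{equation}\label{eq:grad}
\ms(x)\le C\max_{|x'-x|\le1/k}|\psi(x')|\,,\qquad|\beta(x)|\le C/k\,.
\end{equation}
\item Let $\lambda_\kappa(x_\kappa)\to\lambda_0<2$. Suppose that $\mu(x_\kappa)t(x_\kappa)\to\infty$ (plane case) or that $x_\kappa\in\dO$ (half-plane case). In magnetic coordinates at $x_\kappa$ and in suitable gauges, the magnetic potentials converge locally uniformly to $\Ab_0$.
\item Suppose in addition that $\lambda_0\le\Theta$. Then $\psi\to0$ locally uniformly in these coordinates. If $M_\kappa\neq0$ and $\psi/M_\kappa$ is locally bounded, a subsequence converges in $C^1_{\rm loc}$ to a solution of $\Lc v=\lambda_0v$, with $\partial_\tau v(\cdot,0)=0$ in the half-plane case.
\end{enumerate}
\end{lem}

Convergence on varying domains is understood after a Sobolev extension across the boundary.

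\begin{proof}
Dilate about $x$ by a factor $\mu\ge c\kappa$, and let $U_r$ be the part of the dilated domain in $\{|y|<r\}$. The new magnetic field is $\tilde B(y)=k^2\mu^{-2}(B_0+\beta)(x+y/\mu)$. By \eqref{eq:beta}, the contribution of $\beta$ has $L^4$ norm at most $C\kappa\mu^{-3/2}\le C\kappa^{-1/2}$. Set
\begin{equation}\label{eq:BS}
\mathbf e=\frac{y^\perp}{2\pi|y|^2}*\big((\tilde B-1)\mathbf 1_{U_r}\big)\,,\qquad y^\perp=(-\tau,\sigma)\,.
\end{equation}
Then $\Div\mathbf e=0$ and $\|\mathbf e\|_{W^{1,4}(\{|y|<r\})}\le C_r\|\tilde B-1\|_{L^4(U_r)}$. The components of $U_r$ are simply connected, so a gauge transformation turns the potential into $a=\Ab_0+\mathbf e$. The rescaled order parameter $v$ solves
\[
-\Delta v=-2ia\cdot\nabla v-|a|^2v+\kappa^2\mu^{-2}(1-|\psi|^2)v\,,\qquad\partial_\nu v=i(a\cdot\nu)v\,.
\]
Suppose that $a$ is bounded in $W^{1,4}(U_r)$. The Caccioppoli inequality, followed by the local $H^2$ and $W^{2,4}$ estimates for the Neumann problem, gives
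\begin{equation}\label{eq:ell}
\|v\|_{W^{2,4}(U_{r/2})}\le C_r\|v\|_{L^\infty(U_r)}\,.
\end{equation}
Recall that $W^{2,4}\subset C^{1,1/2}$. The choice $\mu=k$, $r=1$ proves the first bound in \eqref{eq:grad}, and the second then follows from \eqref{eq:beta}.

For (2), take $\mu=\mu(x_\kappa)$. By \eqref{eq:slow}, $\|\mathbf e\|_{W^{1,4}}\to0$ if $r=r_\kappa\to\infty$ slowly enough.

For (3), \eqref{eq:ell} shows that $\psi$ subconverges to a solution of $\Lc v=\lambda_0(1-|v|^2)v$ with $|v|\le1$. Test this equation with $\zeta^4\overline v$, where $\zeta$ is a cut-off function:
\[
\Theta\int\zeta^4|v|^4\le(\Theta-\lambda_0)\int\zeta^4|v|^2+\lambda_0\int\zeta^4|v|^4\le4\int\zeta^2|\nabla\zeta|^2|v|^2\,.
\]
Hence $\int\zeta^4|v|^4\le C\int|\nabla\zeta|^4$, and dilating $\zeta$ gives $v=0$. The last assertion now follows from \eqref{eq:ell} applied to $\psi/M_\kappa$.
\end{proof}

\subsection{The Landau resolvent}
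Let $0\le\lambda<1$ and let $a$ be a linear potential with $\curl a=1$. The kernel of $(-\nabla_a^2-\lambda)^{-1}$ in $\R^2$ is given by the classical formula
\begin{equation}\label{eq:G}
G(y,y')=e^{i(y-y')\cdot a(\frac{y+y'}2)}g(|y-y'|)\,,\qquad g(r)=\tfrac1{4\pi}\Gamma\big(\tfrac{1-\lambda}2\big)e^{-r^2/4}\,\Psi\big(\tfrac{1-\lambda}2,1,\tfrac{r^2}2\big)\,,
\end{equation}
where $\Psi$ is Tricomi's function. By \cite[Ch.~13]{NIST}, as $r\to\infty$,
\begin{equation}\label{eq:gas}
g(r)\sim c_\lambda r^{\lambda-1}e^{-r^2/4}\,,\qquad g'/g\sim-r/2\,,\qquad g''/g\sim r^2/4\,,
\end{equation}
with $c_\lambda>0$. Moreover
\begin{equation}\label{eq:K}
|G|+|\nabla_{a}G|\le\mathcal K(|y-y'|)\,,\qquad\mathcal K(r)=C(r+r^{-1})e^{-r^2/4}\,.
\end{equation}
These estimates are locally uniform in $\lambda\in[0,1)$.

\begin{lem}\label{lem:plane}
If $0\le\lambda<1$, $\Lc v=\lambda v$ in $\R^2$ and $|v|\le Ce^{C|y|}$, then $v=0$.
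\end{lem}
\begin{proof}
By gauge invariance and elliptic estimates, $\nabla_{\Ab_0}v$ obeys a bound of the same form. Let $\chi_r$ be a cut-off equal to $1$ on $\{|y|\le r\}$. Then $\chi_rv=G[\Lc,\chi_r]v$, and by \eqref{eq:K} the right side tends to $0$ pointwise as $r\to\infty$.
\end{proof}

\section{The half-plane problem}\label{sec:half}

\subsection{The de\,Gennes operator with a complex parameter}
The operators $h(\xi)$, $\xi\in\C$, form a holomorphic family with a fixed domain and compact resolvent. The function $W_\lambda(z)$ is entire in $(z,\lambda)$, of order at most $2$ in $z$, and real for real arguments. Both $W_\lambda$ and $W_\lambda'$ have Gaussian decay as $\RE z\to+\infty$ on horizontal lines. Hence $\lambda$ is an eigenvalue of $h(\xi)$ if and only if $W_\lambda'(\xi)=0$, and the eigenfunction is $W_\lambda(\cdot+\xi)$.

\begin{lem}\label{lem:res}
For every $P>0$ there is $C$ such that $\|(h(\xi)-\lambda)^{-1}\|\le C$ whenever $\lambda\in[0,\Theta_0]$, $|\IM\xi|\le P$ and $|\RE\xi|\ge C$.
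\end{lem}
\begin{proof}
Otherwise there are $\xi_n=a_n+ip_n$, $\lambda_n$ and normalized $f_n$ with
\[
|a_n|\to\infty\,,\quad p_n\to p\,,\quad\lambda_n\to\lambda\,,\quad(h(\xi_n)-\lambda_n)f_n\to0\,.
\]
The real part of the quadratic form gives $\|f_n'\|^2+\|(\tau+a_n)f_n\|^2\le C$. Thus $a_n\to-\infty$, and $f_n(\cdot-a_n)$ subconverges in $L^2$ to a normalized solution $f\in H^1(\R)$ of $-f''+(t+ip)^2f=\lambda f$. Its Wronskians with $W_\lambda(t+ip)$ and with $W_\lambda(-t-ip)$ both vanish. So $W_\lambda(z)$ and $W_\lambda(-z)$ are proportional, and $W_\lambda\in L^2(\R)$. This is impossible, since the harmonic oscillator has no eigenvalue below $1$.
\end{proof}

Define $Z(\lambda)=\{\IM\xi:W_\lambda'(\xi)=0\}$ for $\lambda\in[0,\Theta_0]$. This set is symmetric about $0$, and it is locally finite by Lemma~\ref{lem:res}.

\begin{lem}\label{lem:zeros}
Let $\lambda\in[0,\Theta_0]$.
\begin{enumerate}
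\item $Z(\lambda)\neq\emptyset$ and $\eta(\Theta_0)=0$. If $\lambda<\Theta_0$, then $\eta(\lambda)>\sqrt{\Theta_0-\lambda}$.
\item The non-real zeros of $W_\lambda'$ are simple and have distinct imaginary parts. If $\xi$ is a zero with $\IM\xi>0$, then $\IM(\overline{W_\lambda}W_\lambda')(\tau+\xi)<0$ for all $\tau>0$.
\item $\eta$ is continuous, and there is $\delta_0>0$, independent of $\lambda$, such that
\begin{equation}\label{eq:gap}
Z(\lambda)\cap\big(\eta(\lambda),\eta(\lambda)+\delta_0\big]=\emptyset\,.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $W_\lambda'$ had no zero, Hadamard's theorem would give $W_\lambda'=e^Q$ with $\deg Q\le2$. Then $Q'e^Q=(z^2-\lambda)W_\lambda$ forces $Q'=0$ and $W_\lambda=0$, which is absurd. We have $\eta(\Theta_0)=0$ because $W'_{\Theta_0}(\xi_0)=0$.

Let $\lambda<\Theta_0$ and $h(a+ip)f=\lambda f$ with $\|f\|=1$. Then
\[
\lambda+p^2=\|f'\|^2+\|(\tau+a)f\|^2\ge\Theta_0\,.
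\]
Equality would imply $h(a)f=\Theta_0f$, hence $p(\tau+a)f=0$ with $p\ne0$. So the inequality is strict.

(2) At a non-real zero, $W_\lambda''(\xi)=(\xi^2-\lambda)W_\lambda(\xi)\ne0$. For the other claims we use Hille's Green transform \cite{Hi}. Fix $p>0$, and put $f(t)=W_\lambda(t+ip)$ and $J=\IM(\overline ff')$. Then
\[
J'(t)=2pt\,|f(t)|^2\,,\qquad J(+\infty)=0\,.
\]
So $J$ is negative on $[0,\infty)$ and strictly decreasing on $(-\infty,0]$. It therefore vanishes at most once, and it is negative to the right of its zero.

(3) Fix $\lambda_0\in[0,\Theta_0]$. For small $\delta>0$, the strip $|\IM\xi|\le\eta(\lambda_0)+\delta$ contains exactly two zeros of $W_{\lambda_0}'$, counted with multiplicity. For $\lambda_0<\Theta_0$ this follows from (2). For $\lambda_0=\Theta_0$ the only real zero is $\xi_0$, and it is double because $W''(\xi_0)=0$ and $W'''(\xi_0)=2\xi_0W(\xi_0)\ne0$.

By Lemma~\ref{lem:res} and Rouch\'e's theorem, for $\lambda$ near $\lambda_0$ the strip still contains exactly two zeros, and they tend to those of $W'_{\lambda_0}$ as $\lambda\to\lambda_0$. For $\lambda<\Theta_0$ they are non-real, hence conjugate. This proves continuity at $\lambda_0$ and \eqref{eq:gap} near $\lambda_0$. Compactness of $[0,\Theta_0]$ makes $\delta_0$ uniform.
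\end{proof}

\subsection{A Liouville theorem}
The next proof is the usual contour shift for elliptic problems in a cylinder (cf.~\cite{AN}).

\begin{prop}\label{prop:Liou}
Let $\lambda\in[0,\Theta_0]$, $q>0$ and $p_-\le p_+$. Suppose that $\Lc v=\lambda v$ in $\{\tau>0\}$, $\partial_\tau v(\cdot,0)=0$, and
\begin{equation}\label{eq:growth}
|v|\le Ce^{-q\tau}\big(e^{-p_-\sigma}+e^{-p_+\sigma}\big)\,.
\end{equation}
If $W_\lambda'$ has no zero in the strip $p_-\le\IM\xi\le p_+$, then $v=0$. If it has exactly one zero $\xi$ there, and $\xi$ is simple, then $v$ is a multiple of $e^{i\xi\sigma}W_\lambda(\tau+\xi)$.
\end{prop}
\begin{proof}
By gauge invariance and elliptic estimates, all covariant derivatives of $v$ satisfy \eqref{eq:growth}. So do the ordinary derivatives, with $q/2$ in place of $q$. Choose $p_-'<p_-$ and $p_+'>p_+$ such that the larger closed strip contains no new zero.

Let $\chi(\sigma)$ be smooth, with $\chi=0$ for $\sigma\le0$ and $\chi=1$ for $\sigma\ge1$. Both $\chi v$ and $(\chi-1)v$ solve $(\Lc-\lambda)u=F$, where $F=[\Lc,\chi]v$. The transform $\hat F(\zeta)=\int e^{-i\zeta\sigma}F\,d\sigma$ is entire with values in $L^2(\R_+)$, and it decreases rapidly in horizontal strips. We transform $\chi v$ on the line $\IM\zeta=p_-'$ and $(\chi-1)v$ on the line $\IM\zeta=p_+'$. Subtracting the inversion formulas gives
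\[
v(\sigma,\cdot)=\frac1{2\pi}\Big(\int_{\IM\zeta=p_-'}-\int_{\IM\zeta=p_+'}\Big)e^{i\zeta\sigma}(h(\zeta)-\lambda)^{-1}\hat F(\zeta)\,d\zeta\,.
\]
By Lemma~\ref{lem:res}, the residue theorem applies. The kernel of $(h(\zeta)-\lambda)^{-1}$ is an entire function of $\zeta$ divided by the Wronskian $W_\lambda'(\zeta)$. A simple zero $\xi$ thus gives a simple pole, whose residue takes its values in $\ker(h(\xi)-\lambda)$.
\end{proof}

\section{Exponential decay: Proof of Theorem~\ref{thm:main}}\label{sec:bnd}

\subsection{Weighted maxima}

\begin{lem}\label{lem:max}
Let $\lambda_\kappa(x_\kappa)\to\lambda_0<1$, $\psi(x_\kappa)\ne0$ and $R_\kappa\to\infty$. On the set $\{x\in\Ob:\mu(x_\kappa)|x-x_\kappa|\le R_\kappa\}$, let $\Phi_\kappa$ be a real function with Lipschitz constant at most $C\mu(x_\kappa)$, and suppose that $e^{\Phi_\kappa}|\psi|$ is maximal at $x_\kappa$.
\begin{enumerate}
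\item The quantity $\mu(x_\kappa)t(x_\kappa)$ is bounded.
\item Suppose also that $\lambda_0\le\Theta_0$, and that $\mu(x_\kappa)^{-1}(\partial_s\Phi_\kappa,\partial_t\Phi_\kappa)$ converges to a constant $(p,q)$ with $q>0$, locally uniformly in magnetic coordinates. Then $p\in Z(\lambda_0)$.
\end{enumerate}
\end{lem}
\begin{proof}
We apply Lemma~\ref{lem:comp} with $M_\kappa=\psi(x_\kappa)$, using $|\psi/M_\kappa|\le e^{\Phi_\kappa(x_\kappa)-\Phi_\kappa}$. If (1) failed, we would obtain a solution in the plane with $|v(0)|=1$ and $|v|\le e^{C|y|}$, contrary to Lemma~\ref{lem:plane}. For (2), center the coordinates at the projection of $x_\kappa$ on $\dO$. The limit is a non-zero solution in the half-plane with $|v|\le Ce^{-p\sigma-q\tau}$. By Proposition~\ref{prop:Liou}, $p\in Z(\lambda_0)$.
\end{proof}

\begin{lem}\label{lem:disc}
Let $P>0$ and $\lambda_1<1$. There are $C,\kappa_0$ such that the following holds for $\kappa\ge\kappa_0$. If $\lambda_\kappa\le\lambda_1$ on an open disc $\Bc\subset\Omega$ with center $x$ and radius $r$, then
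\[
|\psi(x)|\le C\exp\big(-Pr\inf_{\Bc}\mu\big)\,.
\]
\end{lem}
\begin{proof}
Let $\Phi=P(\inf_\Bc\mu)\dist(\cdot,\partial\Bc)$. If the claim fails, then $\max_{\overline\Bc}e^\Phi|\psi|\to\infty$ along a sequence of discs and of values $\kappa\to\infty$. Since $|\psi|\le1$, the maximum points satisfy $\mu(x_\kappa)\dist(x_\kappa,\partial\Bc)\to\infty$. This contradicts Lemma~\ref{lem:max}(1).
\end{proof}

\subsection{The upper bound}
We prove Theorem~\ref{thm:main}(1). By \eqref{eq:grad} and compactness, it suffices to show that
\begin{equation}\label{eq:up}
\limsup k^{-1}\log|\psi(x_\kappa)|\le-I(x_0)\quad\text{whenever }x_\kappa\to x_0\,.
\end{equation}
For $x_0\in S$ this follows from $|\psi|\le1$, and for $x_0\in\Nc\cap\Omega$ from Lemma~\ref{lem:disc}.

Let $x_0\in\dO\setminus\Sigma$. Take $\phi\in C^1_c(\dO\setminus\Sigma)$ with $\phi(x_0)>0$ and $|\phi'|<\rho$ on $\dO\setminus\Sigma$. Let $K'$ be a compact neighborhood of $\supp\phi$ in $\dO\setminus\Sigma$, and set $T=\{s\in K',\ 0\le t\le t_0\}$ with $t_0$ small. Lemma~\ref{lem:disc} gives $|\psi|\le C_Pe^{-Pkt}$ on $T$ for every $P$. Hence $e^{k(\phi(s)+t)}|\psi|$ is bounded on the part of $T$ where $s\notin\supp\phi$ or $t\ge t_0/2$.

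If it were unbounded on $T$, Lemma~\ref{lem:max} would apply at its maximum points. It would give a point of $\supp\phi$ where $\phi'/\sqrt{|B_0|}\in Z(\lambda)$, contrary to $|\phi'|<\rho$. Therefore $|\psi|\le Ce^{-k\phi(s)}$ on $T$. The supremum of $\phi(x_0)$ over all such $\phi$ is $I(x_0)$; when $\Sigma=\emptyset$, take $\phi$ constant. This proves \eqref{eq:up}.\qed

\subsection{The lower bound}
Stability is used only through the next lemma.

\begin{lem}\label{lem:source}
Suppose that the solutions are stable. For each $\delta\in(0,1)$ there are $c_\delta,C_\delta>0$ such that, for large $\kappa$, every $z\in\dO$ with $\lambda_\kappa(z)=\Theta_0+\delta$ lies within distance $C_\delta/\kappa$ of a point where $|\psi|\ge c_\delta$.
\end{lem}
\begin{proof}
Stability implies that, for all $\varphi\in H^1(\Omega)$,
\[
\int_\Omega|\nabla_{\kappa H\Ab}\varphi|^2\ge\kappa^2\int_\Omega(1-3|\psi|^2)|\varphi|^2\,.
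\]
If the lemma failed, $\psi$ would tend to $0$ locally uniformly in magnetic coordinates at a sequence of such points $z$. By Lemma~\ref{lem:comp}(2), we would get $\int|\nabla_{\Ab_0}\varphi|^2\ge(\Theta_0+\delta)\int|\varphi|^2$ on the half-plane for all $\varphi\in C_c^\infty(\R^2)$. This is false, since the spectrum starts at $\Theta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We may assume that $\Sigma^*\ne\emptyset$. The distance $d_\partial(x,\Sigma^*)$ is attained at an endpoint of the component of $\dO\setminus\Sigma^*$ containing $x$. After a reflection if necessary, this endpoint is $s=0$, the point $x$ is $s=s_*>0$, and $d_\partial(x,\Sigma^*)=\int_0^{s_*}\rho\,ds$. Put $\ell(s)=1$ in case (A) and $\ell(s)=s$ in case (B).

\medskip
{\bf Step 1.} {\it A starting point.}
Fix $r_\kappa\to\infty$ with $r_\kappa\varepsilon_\kappa\to0$. For small $\delta>0$ and large $\kappa$, let $z_\kappa$ be the largest $s<s_*$ at which $\lambda_\kappa(s,0)=\Theta_0+\delta$.

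In case (A), $\lambda\le\Theta_0$ on $[0,s_*]$, while $\lambda>\Theta_0$ at points $s<0$ arbitrarily close to $0$. So $z_\kappa$ exists, and $\limsup_\kappa|z_\kappa|\to0$ as $\delta\to0$. In case (B), $z_\kappa$ is positive and of order $\kappa/H$. In both cases $r_\kappa=o(\kappa\,\ell(z_\kappa))$.

Now let $\delta=\delta_\kappa\to0$ sufficiently slowly. Then $z_\kappa\to0$, and by Lemma~\ref{lem:source},
\begin{equation}\label{eq:start}
|\psi|\ge e^{-o(r_\kappa)}\quad\text{at a point within distance }o(r_\kappa/\kappa)\text{ of }(z_\kappa,0)\,.
\end{equation}
By \eqref{eq:slow}, $\lambda_\kappa(s,0)\to\Theta_0$ uniformly for $|s-z_\kappa|\le r_\kappa/\kappa$. Hence $\lambda_\kappa(s,0)\le\Theta_0+o(1)$ on $[z_\kappa-r_\kappa/\kappa,s_*]$.

\medskip
{\bf Step 2.} {\it The weight.}
Let
\[
T_\kappa=\{z_\kappa-r_\kappa/\kappa\le s\le s_*\,,\ 0\le t\le t_0\,\ell(s)\}\,.
\]
For a small fixed $t_0$, $|B_0|$ is comparable to $\ell(s)$ on $T_\kappa$. Moreover $|B_0|\ge\sqrt{\Theta_0}\,|B_0(s,0)|$ on the disc of radius $t$ centered at any $(s,t)\in T_\kappa$. On these discs $\lambda_\kappa\le\sqrt{\Theta_0}+o(1)$. So $\mu\ge\kappa$ on $T_\kappa$, and Lemma~\ref{lem:disc} gives, for every $P$,
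\begin{equation}\label{eq:normal}
|\psi|\le C_P\exp\big(-Pk\sqrt{\ell(s)}\,t\big)\quad\text{on }T_\kappa\,.
\end{equation}
Fix $\epsilon\in(0,\delta_0]$ and define
\[
\Phi_\kappa(s,t)=k\int_{z_\kappa}^s\sqrt{|B_0|}\,\big(\eta(\lambda_\kappa)+\epsilon\big)\,ds'+k\sqrt{\ell(s)}\,t\,,
\]
where the integral is taken along $\dO$. We have $|\nabla\Phi_\kappa|\le C\mu$ and $\Phi_\kappa\le Ck\,\ell(s)^{3/2}$ on $T_\kappa$. Let $x_\kappa$ maximize $e^{\Phi_\kappa}|\psi|$ on $T_\kappa$. By \eqref{eq:start},
\begin{equation}\label{eq:maxlow}
e^{\Phi_\kappa(x_\kappa)}|\psi(x_\kappa)|\ge e^{-o(r_\kappa)}\,.
\end{equation}

\medskip
{\bf Step 3.} {\it The maximum points converge to $x$.}
Where $s\le z_\kappa-r_\kappa/(2\kappa)$, \eqref{eq:normal} gives $e^{\Phi_\kappa}|\psi|\le Ce^{-\epsilon r_\kappa/2}$. Where $t\ge t_0\ell(s)/2$, it gives, for $P$ large,
\[
e^{\Phi_\kappa}|\psi|\le Ce^{-k\ell^{3/2}}\le Ce^{-c\kappa\ell}\le Ce^{-r_\kappa}\,.
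\]
By \eqref{eq:maxlow}, $x_\kappa$ lies in neither region.

Suppose that $s(x_\kappa)$ stays away from $s_*$ along a subsequence. Then Lemma~\ref{lem:max} applies. Its first part shows that $\mu(x_\kappa)t(x_\kappa)$ is bounded. By \eqref{eq:slow} we may then assume that $\lambda_\kappa(x_\kappa)\to\lambda_0\le\Theta_0$. Since $\eta$ is continuous and $\kappa\ell\to\infty$, the rescaled gradient of $\Phi_\kappa$ subconverges to $(\eta(\lambda_0)+\epsilon,q)$ with $q>0$. The second part of the lemma gives $\eta(\lambda_0)+\epsilon\in Z(\lambda_0)$, which contradicts \eqref{eq:gap}.

Hence $s(x_\kappa)\to s_*$. Comparing \eqref{eq:normal}, for arbitrarily large $P$, with \eqref{eq:maxlow}, we also get $t(x_\kappa)\to0$. Since $r_\kappa=o(k)$, \eqref{eq:maxlow} and dominated convergence yield
\[
\liminf k^{-1}\log|\psi(x_\kappa)|\ge-\int_0^{s_*}\big(\rho+\epsilon\sqrt{|B_0|}\big)\,ds\,.
\]
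It remains to let $\epsilon\to0$.
\end{proof}

\subsection{The local profile}

\begin{prop}\label{prop:profile}
Suppose that the solutions are stable and $\Sigma=\Sigma^*\ne\emptyset$. Let $x_0\in\dO\setminus\Sigma$ not be a midpoint, and put $\lambda_0=\lambda(x_0)$. Let $\xi$ be the zero of $W_{\lambda_0}'$ with $\IM\xi=\partial_sI(x_0)/\sqrt{|B_0(x_0)|}$. If $z_\kappa\in\dO$ and $z_\kappa\to x_0$, then $k^{-1}\log|\psi(z_\kappa)|\to-I(x_0)$. Moreover, in magnetic coordinates at $z_\kappa$ and in the gauges of Lemma~\ref{lem:comp},
\begin{equation}\label{eq:profile}
\frac{\psi}{\psi(z_\kappa)}\longrightarrow e^{i\xi\sigma}\,\frac{W_{\lambda_0}(\tau+\xi)}{W_{\lambda_0}(\xi)}\quad\text{in }C^1_{\rm loc}\,.
\end{equation}
\end{prop}
\begin{proof}
Since $\IM\xi=\pm\eta(\lambda_0)\neq0$, Lemma~\ref{lem:zeros} shows that $\xi$ is unique and simple. Choose $p_-<\IM\xi<p_+$ with $[p_-,p_+]\cap Z(\lambda_0)=\{\IM\xi\}$, and set
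\[
\phi_\kappa(s)=\sqrt{|B_0(x_0)|}\;\min_\pm\ p_\pm\big(s-s(z_\kappa)\big)\,,\qquad\phi=\lim\phi_\kappa\,.
\]
On a small compact neighborhood of $x_0$ in $\Ob$, the function $I-\phi-t$ attains its minimum $I(x_0)$ only at $x_0$. Let $x_\kappa$ maximize $e^{k(\phi_\kappa+t)}|\psi|$ on this neighborhood. By Theorem~\ref{thm:main}(2), the maximum is at least $e^{-k(I(x_0)+o(1))}$. By \eqref{eq:up}, this forces $x_\kappa\to x_0$.

Lemma~\ref{lem:max}(1) shows that $kt(x_\kappa)$ is bounded. The quantity $k|s(x_\kappa)-s(z_\kappa)|$ is bounded too, since otherwise Lemma~\ref{lem:max}(2) would put $p_-$ or $p_+$ in $Z(\lambda_0)$. So, in magnetic coordinates at $z_\kappa$, $\psi/\psi(x_\kappa)$ subconverges to a non-zero solution satisfying \eqref{eq:growth}. By Proposition~\ref{prop:Liou}, the limit is a multiple of $e^{i\xi\sigma}W_{\lambda_0}(\tau+\xi)$.

As $W_{\lambda_0}(\xi)\ne0$, we obtain \eqref{eq:profile} and
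\[
|\psi(z_\kappa)|\ge c|\psi(x_\kappa)|\ge e^{-k(I(x_0)+o(1))}\,.
\]
The reverse inequality is \eqref{eq:up}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3) and of Corollary~\ref{cor}]
By \eqref{eq:profile}, $k^{-1}\partial_s\log|\psi|(z_\kappa)\to-\partial_sI(x_0)$. Since the points $z_\kappa\to x_0$ are arbitrary, the convergence holds in $C^1(K)$.

In the gauge of the corollary, $\Ab$ is bounded because $\curl\Ab$ is. Hence $|\nabla\psi|\le Ck^2\ms$, and the upper bound follows from Theorem~\ref{thm:main}(1). The lower bound follows from Theorem~\ref{thm:main}(3) and the trace inequality, applied on small arcs of $O\cap\dO$.
\end{proof}

\section{Decay in the interior: Proof of Theorem~\ref{thm:int}}\label{sec:int}

By concavity, $e^{-L}=\omega(1/k)\ge c/k$. Thus $L\to\infty$ and $L\le\log k+C$.

\subsection{The upper bound}
We compare with a Gaussian kernel on discs whose radius is of order $\sqrt L$ magnetic lengths. This idea comes from \cite{Ch}.

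Fix $0<\vartheta<\vartheta'<1$ and $\delta>0$, and set
\[
D_\delta(x)=\min\big\{d(x,S),\ (d(x,\dO)-\delta)_++d(\dO,S)-\delta\big\}\,.
\]
This function is $1$-Lipschitz for $d$, is constant near $\dO$, and satisfies $D-2\delta\le D_\delta\le D$. We may assume that $\psi\not\equiv0$. Let $x_\kappa$ maximize $e^{\Phi}|\psi|$ on $\Ob$, where $\Phi=\vartheta k\sqrt L\,D_\delta+kt$.

We claim that every limit point $x_0$ of $x_\kappa$ lies in $S$. The maximum is then at most $e^{o(k\sqrt L)}$. Theorem~\ref{thm:int}(1) follows by using \eqref{eq:grad} and letting $\vartheta\to1$ and $\delta\to0$.

If $x_0\in\Nc\cap\dO$, Lemma~\ref{lem:max} gives $0\in Z(\lambda(x_0))$, which is false.

Suppose that $x_0\in\Nc\cap\Omega$. Put $p=\vartheta'\sqrt L$, $R=8\sqrt L$ and $v=\psi/\psi(x_\kappa)$, in magnetic coordinates at $x_\kappa$. On $\{|y|\le3R\}$ the following hold for large $\kappa$:
\begin{itemize}
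\item $|v|\le e^{p|y|}$, by maximality and the continuity of $B_0$;
\item $|\psi|^2\le e^{-L}$, by Lemma~\ref{lem:disc};
\item the magnetic field is $1+O(Re^{-L})$, by \eqref{eq:grad} and the concavity of $\omega$.
\end{itemize}
By \eqref{eq:BS}, we may take the potential to be $\Ab_0+\mathbf e$ with $\Div\mathbf e=0$ and $|\mathbf e|\le CR^2e^{-L}$. By \eqref{eq:grad}, $|\nabla_{\Ab_0}v|\le e^{Cp+p|y|}$ for $|y|\le2R$. Let $\chi$ be a cut-off supported in $\{|y|\le2R\}$ and equal to $1$ on $\{|y|\le R\}$. Then
\[
\big|(\Lc-\lambda_\kappa(x_\kappa))(\chi v)\big|\le e^{C\sqrt L}\big(e^{-L}+\mathbf 1_{\{|y|\ge R\}}\big)e^{p|y|}\,.
\]
Applying the resolvent and using \eqref{eq:K}, we get
\[
1=|v(0)|\le e^{C\sqrt L}\big(e^{-L+p^2}+e^{-R^2/8}\big)\longrightarrow0\,.
\]
This contradiction proves the claim.\qed

\subsection{Optimality}
We build a field containing chains of small bumps. For each $k$, one chain carries the boundary profile \eqref{eq:profile} into the sample at the slowest rate allowed by the upper bound.

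The substitution $(\Ab,B_0,H)\mapsto(c\Ab,cB_0,H/c)$ preserves \eqref{eq:GL} and $kD$, and it changes $L$ by $O(1)$. So we may assume that $b=2$.

\medskip
{\bf Step 1.} {\it Construction of the field.}
Take $\Omega$ with $\Omega\cap(-3,3)^2=(-3,3)\times(0,3)$. Let $B_1$ be a smooth field equal to $1$ on this rectangle, so that $\lambda=\frac12<\Theta_0$ there. We choose $B_1$ elsewhere in such a way that $\Sigma=\Sigma^*\ne\emptyset$ and $\partial_sI>0$ on $[-2,2]\times\{0\}$. For $n\ge n_0$, with $n_0$ large, put
\[
k_n=e^{\sqrt n}\,,\quad\epsilon_n=\omega(1/k_n)\,,\quad R_n=2\sqrt{\log(1/\epsilon_n)}\,,\quad\varrho_n=R_n^{-4}\,,\quad a_n=\tfrac1n+\sqrt{\epsilon_n}\,.
\]
Let $\tau_{n,0}=3$ and $\tau_{n,j}=3+R_n^3+(j-1)R_n$ for $1\le j\le N_n$, where $N_n$ is the last index with $\tau_{n,j}\le k_n$. Fix a smooth function $\chi_0\ge0$, $\chi_0\not\equiv0$, supported in the unit disc. Define
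\[
w^{(n)}(y)=\epsilon_n\varrho_n^3\sum_{j=0}^{N_n}\chi_0\Big(\frac{y-(0,\tau_{n,j})}{\varrho_n}\Big)\,,\qquad B_0(x)=B_1(x)+\sum_{n\ge n_0}(\Delta w^{(n)})\big(k_n(x_1-a_n),k_nx_2\big)\,.
\]
The bumps have disjoint supports. A bump of the $n$-th chain has size $O(\epsilon_n\varrho_n)$, and its increments are at most
\[
C\epsilon_n\min(1,k_n|x-x'|)\le C\omega(|x-x'|)\,.
\]
So $B_0$ has modulus $C\omega$. It coincides with $B_1$ on $\dO$.

In the rectangle, $|B_0-1|\le\frac14\min(x_1^2,1)$; in particular the rectangle lies in $\Nc$. Let $x_*=(0,1)$. A path from $x_*$ to the boundary of the rectangle, along which $\max|x_1|=a$, has $d$-length at least
\[
\big[(1+a^2)(1-\tfrac14\min(a^2,1))\big]^{1/2}\ge1\,.
\]
The vertical segment down to $\dO$ has length $1$. Hence $D(x_*)=1$.

\medskip
{\bf Step 2.} {\it The equation near one chain.}
Let $k_n\le k<k_{n+1}$, so that $k/k_n\to1$. We use the magnetic coordinates at $(a_n,0)$. The rectangle $Q=\{|\sigma|\le2k^{9/10},\ 0\le\tau\le2k\}$ meets only the $n$-th chain. In $Q$ the applied field is $1+\Delta w$, where $w=\sum_{j=0}^Nw_j$. The functions $w_j\ge0$ are translates of each other, supported in discs $\Bc_j$ with centers $(0,\tau_j)$ and radius $O(R^{-4})$. Here $R=\tau_{j+1}-\tau_j$ for $j\ge1$, and
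\[
R\sim2\sqrt L\,,\qquad\tau_0\to3\,,\qquad\Lambda:=\tau_1-\tau_0\sim R^3\,,\qquad\tau_N\sim k\,.
\]
Both $\int w_j$ and $\|\nabla w\|_\infty$ equal $e^{-R^2/4+o(R^2)}$.

By Theorem~\ref{thm:main}(1) and \eqref{eq:beta}, $\ms$, $\beta$ and $\nabla\beta$ are $O(e^{-ck})$ on $Q$. We choose the gauge in which the potential is $\Ab_1+\nabla^\perp w+\mathbf e$, with $\Ab_1=(0,\sigma)$ and $\mathbf e=(-\int_0^\tau\beta\,d\tau',0)$. Both $\mathbf e$ and $\Div\mathbf e$ are exponentially small.

Let $v=\psi/\psi(a_n,0)$. By Theorem~\ref{thm:main}(3) and Proposition~\ref{prop:profile}, we have $|\psi(a_n,0)|\ge e^{-Ck}$, and $|v|+|\nabla_{\Ab_1}v|$ is at most $e^{Ck}$ on $Q$ and at most $Ce^{C|\sigma|}$ on $Q\cap\{\tau\le4\}$.

Let $\chi$ be a cut-off supported in the interior of $Q$, with bounded derivatives, and equal to $1$ on $\{|\sigma|\le k^{9/10},\ 1\le\tau\le3k/2\}$. Put $V=\chi v$, $m=|V|+|\nabla_{\Ab_1}V|$ and $\gamma=\{0\}\times[0,\tau_N]$. Let $G$ be the kernel \eqref{eq:G} for $a=\Ab_1$ and $\lambda=\kappa/H$. Then
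\begin{equation}\label{eq:rep}
V=G\Big(\sum_{j=0}^NF_j+E_1+E_2+E_3\Big)\,,\qquad F_j=-2i\nabla^\perp w_j\cdot\nabla_{\Ab_1}V-|\nabla w_j|^2V\,.
\end{equation}
The errors $E_1,E_2$ come from the cut-off, and $E_3$ comes from $\mathbf e$ and the cubic term. They are supported in $Q$ and satisfy
\[
|E_1|\le Ce^{C|\sigma|}\mathbf 1_{\{\tau\le1\}}\,,\qquad|E_2|\le e^{Ck}\mathbf 1_{\{\dist(y,\gamma)\ge k^{9/10}\}}\,,\qquad|E_3|\le e^{-ck}m\,.
\]

\medskip
{\bf Step 3.} {\it Transmission from a bump to the next one.}
Write $X\times Y=X_1Y_2-X_2Y_1$ and $r_j=\tau_{j+1}-\tau_j$. Define
\[
m_j=\max_{\overline{\Bc_j}}m\,,\qquad c_j=\frac{\int w_j\,(i,1)\times\nabla_{\Ab_1}V}{\int w_j}\,,\qquad\theta_j=r_j^2\,g(r_j)\int w_j\,.
\]
We have $m_0\le C$. By \eqref{eq:profile},
\[
|c_0|\to\frac{|W_{1/2}'(z)-zW_{1/2}(z)|}{|W_{1/2}(\xi)|}\,,\qquad z=3+\xi\,.
\]
This limit is positive: $\IM z>0$, whereas $\IM(W_{1/2}'/W_{1/2})(z)<0$ by Lemma~\ref{lem:zeros}(2).

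Let $\nabla'=\nabla_{y'}+i\Ab_1(y')$. An integration by parts gives
\[
GF_j(y)=2i\int w_j\big(\nabla'G\times\nabla_{\Ab_1}V-iGV\big)\,dy'-\int|\nabla w_j|^2GV\,dy'\,.
\]
Let $y\in\Bc_{j+1}$ and $y'\in\Bc_j$. Since $r_jR^{-4}\to0$, \eqref{eq:G} and \eqref{eq:gas} show that $|G|$, $|\nabla_{\Ab_1}G|$ and $|\nabla'G|$ are $O(r_jg(r_j))$, and that
\[
\nabla_{\Ab_1}\otimes\nabla'G=\tfrac14r_j^2g(r_j)\big((i,-1)\otimes(i,1)+o(1)\big)\,.
\]
Therefore, on $\Bc_{j+1}$ and uniformly in $j$,
\begin{equation}\label{eq:hop}
GF_j=o(\theta_jm_j)\,,\qquad\nabla_{\Ab_1}GF_j=\theta_jc_j\,\mathbf n+o(\theta_jm_j)\,,\qquad\mathbf n=\tfrac i2(i,-1)\,.
\end{equation}
Note that $(i,1)\times\mathbf n=1$ and $|\mathbf n|\le1$.

\medskip
{\bf Step 4.} {\it The other terms.}
For $j\ge1$, $\theta_j$ is independent of $j$. Set
\[
q=\tfrac12\theta_1=e^{-R^2/2+o(R^2)}\,,\qquad M=\max\Big(\theta_0/q,\ \max_{1\le j\le N}q^{-j}m_j\Big)\,.
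\]
In particular,
\begin{equation}\label{eq:Mlow}
Mq^j\ge\theta_0q^{j-1}\ge e^{-\Lambda^2/4-CjR^2}\qquad(j\ge1)\,.
\end{equation}
We claim that on $\Bc_j$, uniformly for $1\le j\le N$, the terms of \eqref{eq:rep} other than $GF_{j-1}$ contribute $o(Mq^j)$ to $m$. We use \eqref{eq:K} in each case.

\begin{itemize}
\item The terms $F_l$ with $l\ge j$ together contribute at most $C\|\nabla w\|_\infty Mq^j$.
\item For $2\le l\le j-1$, the term $F_{j-l}$ contributes at most
\[
Mq^{j-l}e^{-(1+l^2)R^2/4+o(lR^2)}=Mq^je^{-(l-1)^2R^2/4+o(lR^2)}\,.
\]
The sum over $l$ is $o(Mq^j)$.
\item The term $E_1$, and the term $F_0$ when $j\ge2$, are supported at vertical distance at least $\Lambda+j$ from $\Bc_j$. They contribute at most $e^{-\Lambda^2/4-j\Lambda/3}$. This is $o(Mq^j)$ by \eqref{eq:Mlow}, because $\Lambda\gg R^2$.
\item For $E_2$ and $E_3$ we use the weight
\[
\Pi(y)=q^{1+(\tau-\tau_1)/R}\exp\big(k^{1/3}\dist(y,\gamma)\big)\,.
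\]
As $R^2\le C\log k$, the function $\log\Pi$ is $2k^{1/3}$-Lipschitz, and so $\mathcal K*\Pi\le e^{Ck^{2/3}}\Pi$. Also $M\ge e^{-k^{1/3}}$, and $\Pi=q^je^{O(k^{1/3})}$ on $\Bc_j$ for $j\ge1$. It follows that
\[
\sum_l|F_l|+|E_1|\le e^{Ck^{1/3}}M\Pi\,,\qquad|E_2|\le e^{-k}M\Pi\,.
\]
Now \eqref{eq:rep} gives $\|m/\Pi\|_\infty\le e^{Ck^{2/3}}\big(M+e^{-ck}\|m/\Pi\|_\infty\big)$, whence $m\le e^{Ck^{2/3}}M\Pi$. Thus $|E_2|+|E_3|\le e^{-c'k}M\Pi$ with $c'>0$, and these terms contribute $o(Mq^j)$.
\end{itemize}

\medskip
{\bf Step 5.} {\it Conclusion.}
Let $\tilde c_j=c_j/(Mq^j)$. Since $\theta_{j-1}m_{j-1}\le CMq^j$, Step~4 and \eqref{eq:hop} give, uniformly in $j$,
\[
\tilde c_1=\frac{\theta_0c_0}{Mq}+o(1)\,,\qquad\tilde c_j=2\tilde c_{j-1}+o(1)\quad(j\ge2)\,,\qquad\frac{m_j}{Mq^j}\le|\tilde c_j|+o(1)\quad(j\ge1)\,.
\]
By the definition of $M$, either $Mq=\theta_0$ or $m_j=Mq^j$ for some $j\ge1$. In both cases some $|\tilde c_j|$ is bounded below by a constant $c>0$. The recursion then yields $|\tilde c_N|\ge c$. Since $N\sim k/R$ and $\log\theta_0=o(k)$,
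\[
m_N\ge\tfrac c2\,\theta_0q^{N-1}=\exp\big(-(1+o(1))kR/2\big)=\exp\big(-(1+o(1))k\sqrt L\big)\,.
\]
In the original variables, the discs $\Bc_N$ converge to $x_*$. Recall that $|\psi(a_n,0)|\ge e^{-Ck}$ and $D(x_*)=1$. Together with \eqref{eq:grad}, this proves Theorem~\ref{thm:int}(2).\qed

\end{document}
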